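\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\bt}{{\boldsymbol\theta}}

\begin{document}

\title[Constant-length $S$-adic shifts with torsion]{Constant-length $S$-adic shifts with torsion and their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study infinite minimal $S$-adic shifts generated by constant-length morphisms, with no arithmetic assumption on the lengths. We prove an optimal inequality between the number of letters at a level and the number of rational eigenvalues lost at that level. For torsion-free lengths, it gives the exact rate at which the alphabets may grow without destroying quasi-recognizability. For arbitrary lengths and any given finite alphabet rank, it leads to complete lists of the possible groups of continuous and of measurable eigenvalues. We also show that the height divides the na\"ive column number, which answers a question of Bustos-Gajardo, Ma\~nibo and Yassawi. Finally we settle their conjecture that a column number $c>1$ forces mixed spectrum: for uniquely ergodic shifts with given lengths, it holds exactly when $c$ shares a prime factor with infinitely many of the lengths.
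\end{abstract}

\maketitle

\section{Introduction}

Dekking \cite{Dekking} described the spectrum of an aperiodic primitive substitution of constant length by two integers. The height determines the eigenvalues, and the column number decides whether the spectrum is discrete. Bustos-Gajardo, Ma\~nibo and Yassawi \cite{BMY} carried much of this description over to shifts generated by a sequence of morphisms $\theta^{(n)}\colon\A_{n+1}\to\A_n^{q_n}$. They make two assumptions: the alphabets have bounded size, and the lengths are \emph{torsion-free}, that is, a prime dividing one $q_n$ divides infinitely many. Their main theorem says that the sequence is then \emph{quasi-recognizable}, meaning that the shift factors onto the odometer $\Z_{(q_n)}$. They deduce that the maximal equicontinuous factor is $\Z_{(q_n)}\times\Z/h\Z$ for some $h$. In this article we determine what happens when either assumption is dropped.

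Several related results are known. If the \emph{rank} $d=\liminf|\A_n|$ is finite, then recognizability fails at only finitely many levels \cite{BSTY}, and in fact at no more than $d-2$ of them \cite{BPRS}. These results count the bad levels, and do not say which eigenvalues survive them. Eigenvalues of finitary sequences are studied in \cite{BCY}. Berth\'e, Cecchi Bernales and Espinoza \cite{BCE} recently characterised the continuous eigenvalues of primitive recognizable sequences, and recovered their rationality in the constant-length case of finite rank. For Toeplitz systems of finite rank, measurable eigenvalues are rational \cite{BDM}, and the discontinuous ones are constrained by the rank \cite{DFM}; see also \cite{Mentzen} for finite uniform rank, and \cite{ADE} for coincidence conditions.

Let $p_n=q_0\cdots q_{n-1}$, and let $\gamma(p_n)$ be the number of $p_n$-th roots of unity that are continuous eigenvalues. Our starting point is Theorem~\ref{thm:main}, which states that for every infinite minimal constant-length $S$-adic shift,
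\[
p_n/\gamma(p_n)\le|\A_n|-1\qquad\text{for all }n.
\]
The proof sharpens the counting argument of \cite{Dekking,BMY}, which gives a bound quadratic in $|\A_n|$, by applying the Morse--Hedlund theorem to a higher power of the shift. The inequality is akin to the bounds on disjoint factorisations of a word in \cite[Chapter~8]{Lothaire}. For torsion-free lengths it yields a necessary and sufficient growth condition (Theorem~\ref{thm:growth}): alphabets of size at most $d_n$ force quasi-recognizability if and only if $\liminf d_nr^{-\nu_r(p_n)}=0$ for every prime $r$ dividing the lengths.

For arbitrary lengths, some of the expected eigenvalues may be lost, and others may be gained. Let $Q\subset\mathbb R/\Z$ be the eigenvalue group of $\Z_{(q_n)}$. We show in Theorem~\ref{thm:continuous} that a group $F$ is the group of continuous eigenvalues of a shift with lengths $(q_n)$ and rank at most $d$ if and only if
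\[
[F:F\cap Q]+[Q:F\cap Q]\le d.
\]
The first index is the height. The second measures the failure of quasi-recognizability. Finite rank cannot be weakened here, since any growth of the alphabets, however slow, allows irrational eigenvalues (Theorem~\ref{thm:irrational}). Theorem~\ref{thm:measurable} gives the corresponding list of groups of measurable eigenvalues.

We then turn to two problems left open in \cite{BMY}. The first asks whether the height divides the na\"ive column number. It does, and the quotient is the column number (Theorem~\ref{thm:column}). The second is the conjecture that a column number $c>1$ implies mixed spectrum. We prove in Theorem~\ref{thm:conjecture} that, for uniquely ergodic shifts, this is true if $\gcd(c,q_n)>1$ infinitely often, and false for every other choice of $c$ and $(q_n)$. The counterexamples are generalised Morse sequences \cite{Keane,Martin}, and the observation that these can have discrete spectrum goes back to Keane. The positive half rests on a divisibility property of the column number.

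Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:recog} we prove the basic inequality and find the optimal growth condition. Section~\ref{sec:height} classifies the maximal equicontinuous factors, Section~\ref{sec:column} treats the column number, and Section~\ref{sec:spectrum} treats the measurable spectrum.

\section{Preliminaries}\label{sec:prelim}

A \emph{length sequence} is a sequence $(q_n)_{n\ge0}$ of positive integers, infinitely many of which exceed $1$. We put $p_0=1$ and $p_n=q_0\cdots q_{n-1}$, so that $\Z_{(q_n)}=\varprojlim\Z/p_n\Z$. A prime is \emph{persistent} if it divides infinitely many $q_n$. The $r$-adic valuation is written $\nu_r$. Shifts are two-sided, over finite alphabets, and $\sigma$ is the shift map. We use the Morse--Hedlund theorem \cite{MH} in the following form: in an infinite shift, the number of words of length $\ell$ is strictly increasing in $\ell\geq 0$.

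\subsection{$S$-adic shifts}
A \emph{directive sequence with lengths $(q_n)$} is a sequence $\bt$ of morphisms $\theta^{(n)}\colon\A_{n+1}\to\A_n^{q_n}$. Write $\theta^{[n,N)}=\theta^{(n)}\cdots\theta^{(N-1)}$. The shift $X^{(n)}$ consists of the points of $\A_n^\Z$ each of whose subwords occurs in some $\theta^{[n,N)}(a)$, and $X_\bt=X^{(0)}$. The \emph{rank} of $\bt$ is $\liminf|\A_n|$. The sequence is \emph{primitive} if for every $n$ there is $N$ such that every $\theta^{[n,N)}(a)$ contains all letters of $\A_n$; each $X^{(n)}$ is then minimal. Every point of $X^{(n)}$ has the form $\sigma^j\theta^{(n)}(y)$ with $0\le j<q_n$ and $y\in X^{(n+1)}$ \cite[Lemma~4.2]{BSTY}. If the pair $(j,y)$ is always unique, then $\bt$ is \emph{recognizable}.

\begin{definition}
A directive sequence $\bt$ with lengths $(q_n)$ is \emph{admissible} if $X_\bt$ is infinite and minimal. It is \emph{quasi-recognizable} if, in addition, $(\Z_{(q_n)},+1)$ is a factor of $(X_\bt,\sigma)$.
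\end{definition}

In \cite{BMY} all the $X^{(n)}$ are assumed minimal. We do not need this, but our examples are primitive and so satisfy it. We quote \cite{BMY} by the numbering of its arXiv version.

\subsection{Eigenvalues and equicontinuous factors}
Let $\T=\mathbb R/\Z$, let $\|\cdot\|$ be the distance to $0$, and let $C_N=\frac1N\Z/\Z$. We write eigenvalues additively. For a minimal shift $X$, the group $E=E(X)$ consists of those $\alpha\in\T$ for which there is a continuous $f\colon X\to\T$ with $f\circ\sigma=f+\alpha$. It is dual to the maximal equicontinuous factor. For an ergodic measure $\mu$, the group $E_\mu\supset E$ is defined in the same way with measurable $f$. The spectrum is \emph{discrete} if eigenfunctions span $L^2(\mu)$, and \emph{mixed} otherwise.

For $x\in X$ and $p\ge1$, let $Y_p(x)$ be the closure of $\{\sigma^{jp}x:j\in\Z\}$, and let $\gamma(p)=|E\cap C_p|$. The next lemma is standard; compare \cite[Lemma~3]{Dekking}.

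\begin{lemma}\label{lem:cyclic}
The set $Y=Y_p(x)$ is $\sigma^p$-minimal and $\sigma^{\gamma(p)}$-invariant, and the sets $\sigma^tY$, $0\le t<\gamma(p)$, partition $X$.
\end{lemma}

\begin{proof}
The translates of a $\sigma^p$-minimal set cover $X$, and any two are equal or disjoint. So $Y$ is one of them. If there are $g$ translates, then $g\mid p$ and $1/g\in E$. An eigenfunction with eigenvalue in $C_p$ is constant on $Y=\sigma^gY$, so its eigenvalue lies in $C_g$. Hence $g=\gamma(p)$.
\end{proof}

Given a length sequence, put $Q=\bigcup_nC_{p_n}$. An admissible sequence is quasi-recognizable exactly when $Q\subset E$. For a subgroup $F\subset\T$, define
\[
h(F)=[F:F\cap Q],\qquad k(F)=[Q:F\cap Q].
\]

\begin{lemma}\label{lem:groups}
Let $g_n=|F\cap C_{p_n}|$ and $k_n=p_n/g_n$. Then $g_n\mid g_{n+1}$, $k_n\mid k_{n+1}$ and $k(F)=\sup k_n$. If $h=h(F)$ and $k=k(F)$ are finite, then $F=\bigcup_nC_{hg_n}$. In that case, for every persistent prime $r$, the group $\T/F$ has no element of order $r$, and $r\nmid hk$.
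\end{lemma}

\begin{proof}
The groups $C_{g_n}$ increase to $G=F\cap Q$, and the groups $C_{p_n}/C_{g_n}$ increase to $Q/G$. This gives the first claim. The group $\bigcup C_{hg_n}=\{\alpha:h\alpha\in G\}$ contains $F$, and $G$ has index at most $h$ in it, so it equals $F$. As $g_{n+1}/g_n=q_n$ for large $n$, each $rg_n$ divides some $g_N$. Thus $r\alpha\in F$ implies $\alpha\in F$. The same holds with $G$ in place of $F$, whence $r\nmid hk$.
\end{proof}

\subsection{Limit words and blocks}
The \emph{$p$-blocks} of a sequence $x$ are the words $x_{[jp,(j+1)p)}$, $j\in\Z$. Let $b_x(p)$ be the number of distinct ones. The sets $\theta^{[0,n)}(X^{(n)})$ are compact, non-empty and decreasing, and we call a point $u$ of their intersection a \emph{limit word}. Clearly $b_u(p_n)\le|\A_n|$. The following converse reduces the construction of examples to counting blocks.

\begin{lemma}\label{lem:blocks}
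Let $X$ be a minimal shift, $x\in X$, and $(q_n)$ a length sequence. There is a primitive directive sequence $\bt$ with lengths $(q_n)$, injective on letters, such that $X_\bt=X$, $|\A_n|=b_x(p_n)$ and $\theta^{[0,n)}(X^{(n)})=Y_{p_n}(x)$.
\end{lemma}

\begin{proof}
Let $\A_n$ be the set of $p_n$-blocks of $x$, and let $\theta^{(n)}$ cut a $p_{n+1}$-block into $p_n$-blocks. Let $x^{(n)}\in\A_n^\Z$ be $x$ read in $p_n$-blocks. Every word $\theta^{[n,N)}(a)$ occurs in $x^{(n)}$. By Lemma~\ref{lem:cyclic}, $x^{(n)}$ is uniformly recurrent, so each of its subwords occurs in all the $\theta^{[n,N)}(a)$ once $N$ is large. Hence $\bt$ is primitive, and $X^{(n)}$ is the orbit closure of $x^{(n)}$.
\end{proof}

\section{Quasi-recognizability and the size of the alphabets}\label{sec:recog}

For an admissible $\bt$ we write $X=X_\bt$, $g_n=\gamma(p_n)$ and $k_n=p_n/g_n$, and we fix a limit word $u$. Quasi-recognizability means that $k_n=1$ for all $n$.

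\begin{theorem}\label{thm:main}
Let $\bt$ be admissible. Then $k_n\le|\A_n|-1$ for every $n$. Moreover, $\bt$ is quasi-recognizable provided that each prime $r$ which divides some $q_n$ satisfies one of the conditions
\[
\text{\rm(a)}\quad\liminf_n|\A_n|\,r^{-\nu_r(p_n)}=0,\qquad\qquad
\text{\rm(b)}\quad\liminf_n|\A_n|\le r.
\]
\end{theorem}

For torsion-free lengths and bounded alphabets, (a) always holds, and we recover \cite[Theorem~9]{BMY}. The theorem follows from a count of blocks.

\begin{lemma}\label{lem:count}
Let $X$ be an infinite minimal shift, $x\in X$, $p\ge1$ and $g=\gamma(p)$. Then $b_x(g)\ge2$ and
\[
b_x(p)\ge b_x(g)+p/g-1.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cyclic}, $Y=Y_p(x)$ is infinite and equals $Y_g(x)$. Reading points in $g$-blocks identifies $(Y,\sigma^g)$ with an infinite shift on $b_x(g)$ letters. Its words of length $p/g$ are the words $y_{[0,p)}$ with $y\in Y$. As $Y=Y_p(x)$, these are exactly the $p$-blocks of $x$. Now apply the Morse--Hedlund theorem.
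\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:count}, applied to $u$ and $p_n$, gives
\begin{equation}\label{eq:key}
2\le b_u(g_n)\le|\A_n|-k_n+1,
\end{equation}
which proves the inequality. Suppose that a prime $r$ divides some $k_m$, and hence divides one of the lengths. For $n\ge m$ we have $r\le k_n<|\A_n|$, so (b) fails. Put $e=\nu_r(g_m)<\nu_r(p_m)$. Then $r^{-e-1}\notin E$, so $\nu_r(g_n)\le e$ for all $n$. Therefore $|\A_n|>k_n\ge r^{\nu_r(p_n)-e}$, and (a) fails too.
\end{proof}

It is shown in \cite[Theorem~14]{BMY} that a quasi-recognizable sequence can be replaced by a recognizable one. If we may change finitely many lengths, quasi-recognizability is not needed.

\begin{corollary}\label{cor:recog}
If $\bt$ is admissible and of finite rank, then $X_\bt$ is generated by a primitive recognizable constant-length sequence whose $n$-th alphabet has at most $|\A_n|-k_n+1$ letters, and whose $n$-th length is $q_n$ for all large $n$.
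\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:groups}, $k_n$ is eventually constant, so $g_{n+1}/g_n=q_n$ for large $n$. Apply Lemma~\ref{lem:blocks} to $u$ and the lengths $g_{n+1}/g_n$, and use \eqref{eq:key}. The resulting sequence is recognizable because it is injective on letters and the sets $\sigma^tY_{g_n}(u)$, $0\le t<g_n$, are disjoint.
\end{proof}

To show that Theorem~\ref{thm:main} is optimal, we use a familiar generalisation of the period-doubling sequence.

\begin{example}\label{ex:toeplitz}
Let $1=M_0<M_1<\cdots$, with $M_i\mid M_{i+1}$. For $t\ne0$ let $v(t)=\max\{i:M_i\mid t\}$, and let $v(0)=\infty$. Define $x\in\{0,1\}^\Z$ by $x_0=0$ and $x_t=v(t)\bmod2$ for $t\ne0$. For even $i$, the word $x_{(-M_i,M_i)}$ reappears centred at every $t\equiv M_i\pmod{M_{i+1}}$. So the orbit closure $T$ of $x$ is minimal.
\end{example}

\begin{lemma}\label{lem:toeplitz}
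We have $E(T)=\bigcup_iC_{M_i}$, and the factor map $T\to\varprojlim\Z/M_i\Z$ sending $x$ to $0$ is one-to-one over the complement of $\Z$. If $p\le M_{i+1}$, then
\begin{equation}\label{eq:toeplitz}
b_x(p)\le\frac{M_i}{\gcd(p,M_i)}+\frac{p}{\gcd(p,M_{i+1})}.
\end{equation}
\end{lemma}

\begin{proof}
The sequence $x$ is constant on each non-zero residue class modulo $M_i$, but not on $M_i\Z$. Every point of $Y_{M_i}(x)$ agrees with $x$ off $M_i\Z$. So $\sigma^tx\in Y_{M_i}(x)$ only if $M_i\mid t$, and $\gamma(M_i)=M_i$. It also follows that the image $z$ of a point $y\in T$ determines $y_t$ whenever $z+t\ne0$.

Conversely, let $f$ be a continuous eigenfunction with eigenvalue $\alpha$. The word $x_{[1,M_i)}$ repeats with period $M_i$. For large $i$, uniform continuity of $f$ gives $\|jM_i\alpha\|<1/3$ for all $j$, and so $M_i\alpha=0$.

For \eqref{eq:toeplitz}, let $y_t=\min(v(t),i)\bmod2$. This sequence has period $M_i$, so it has at most $M_i/\gcd(p,M_i)$ distinct $p$-blocks. It agrees with $x$ off $M_{i+1}\Z$. A $p$-block of $x$ that differs from the corresponding block of $y$ therefore covers exactly one multiple of $M_{i+1}$, say at offset $s\in[0,p)$. The block is then $y_{[-s,p-s)}$ with the letter at offset $s$ changed, so it is determined by $s$. Finally, $s$ is a multiple of $\gcd(p,M_{i+1})$.
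\end{proof}

\begin{theorem}\label{thm:growth}
Let $(q_n)$ be torsion-free, and let $d_n\ge2$ be integers. The following are equivalent.
\begin{enumerate}
\item Every admissible sequence with lengths $(q_n)$ and with $|\A_n|\le d_n$ for all $n$ is quasi-recognizable.
\item $\liminf_nd_nr^{-\nu_r(p_n)}=0$ for every prime $r$ dividing some $q_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (2) implies (1). If (2) fails for $r$, then there is $e\geq0$ with $d_n\ge2r^{\nu_r(p_n)-e}$ for all $n$. Put $k_n=r^{\max(0,\nu_r(p_n)-e)}$ and $g_n=p_n/k_n$, so that $2k_n\le d_n$ and $g_n\mid g_{n+1}$. Since $r$ is persistent, $r^{-e-1}\in Q$. By Lemma~\ref{lem:blocks}, it suffices to find a point $x$ of an infinite minimal shift such that $b_x(p_n)\le2k_n$ for all $n$ and $r^{-e-1}$ is not an eigenvalue.

Suppose that a second prime divides some length, so that $g_n\to\infty$. Take $x$ from Example~\ref{ex:toeplitz}, where the $M_i$ are the distinct values of $g_n$. Then $r^{-e-1}\notin E(T)$. For $p_n>1$, choose $i$ with $M_i<p_n\le M_{i+1}$. Then $g_n\mid M_{i+1}$, so the second term in \eqref{eq:toeplitz} is at most $k_n$. Either $M_i\mid g_n$, and the first term is $1$, or $g_n\mid M_i$, and it is at most $M_i/g_n<k_n$.

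Suppose instead that every $p_n$ is a power of $r$. Put $g=r^e$, take a Sturmian sequence $s$, and let $x_{gt}=s_t$, with $x$ equal to $0$ off $g\Z$. If $p_n\le g$, then $b_x(p_n)=2$. Otherwise $b_x(p_n)\le k_n+1$, as $s$ has $k_n+1$ subwords of length $k_n$. If $\alpha$ is an eigenvalue of the orbit closure of $x$, then $g\alpha$ is an eigenvalue of the Sturmian shift. The latter has no non-zero rational eigenvalue, so $\alpha\ne r^{-e-1}$.
\end{proof}

\begin{remark}
It is asserted in \cite[Remark~11]{BMY} that $|\A_n|/p_n\to0$ suffices for torsion-free lengths. Theorem~\ref{thm:growth} confirms this when all lengths are powers of one prime, and shows that it fails otherwise. For instance, take $q_n=6$ and $M_i=3^i$. We obtain a primitive sequence with $|\A_n|\le2^{n+1}$ for which $1/2$ is not an eigenvalue.
\end{remark}

\section{Height and the maximal equicontinuous factor}\label{sec:height}

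For an admissible sequence we call $h=h(E)$ the \emph{height}, and we write $k=k(E)$.

\begin{theorem}\label{thm:continuous}
Let $(q_n)$ be any length sequence, $d\ge2$, and $F$ a subgroup of $\T$. There is an admissible $\bt$ with lengths $(q_n)$, rank at most $d$ and $E(X_\bt)=F$ if and only if
\[
h(F)+k(F)\le d.
\]
In that case $\bt$ can be chosen primitive, with alphabets of bounded size.
\end{theorem}

By Lemma~\ref{lem:groups}, the maximal equicontinuous factor is thus the odometer $\varprojlim\Z/(hp_n/k)\Z$, the limit being taken over large $n$. For torsion-free lengths, the same lemma shows that $k=1$ and that $h$ is coprime to every $q_n$. This recovers the factor $\Z_{(q_n)}\times\Z/h\Z$ of \cite[Corollary~21]{BMY}, together with the optimal bound $h\le d-1$.

\begin{proof}
Let $\bt$ be admissible of rank at most $d$. By Theorem~\ref{thm:main}, $k_n=k<d$ for all large $n$, so $g_n\to\infty$. Put $D=d-k+1$ and $\varepsilon=1/(2D+2)$. Let $\alpha\in E$ have eigenfunction $f$, and choose $R$ so that $\|f(x)-f(y)\|<\varepsilon$ whenever $x$ and $y$ agree on $[-R,R]$. By \eqref{eq:key}, there is $n$ such that $g=g_n>2R$ and $b_u(g)\le D$. Put $\beta=g\alpha$. If the $i$-th and $j$-th $g$-blocks of $u$ are equal, then comparing $f$ at $\sigma^{ig+R}u$ and $\sigma^{jg+R}u$ gives
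\begin{equation}\label{eq:close}
\|i\beta-j\beta\|<\varepsilon.
\end{equation}

We claim that $\beta$ has order less than $D$. A subgroup of $\T$ with more than $D$ elements contains $D+1$ points at mutual distance at least $\varepsilon$. Indeed, an infinite subgroup is dense, and in $C_N$ one can take the first $D+1$ multiples of $\lfloor N/(D+1)\rfloor/N$. By \eqref{eq:close}, such points in $\Z\beta$ would give $D+1$ distinct blocks. So the order of $\beta$ is at most $D$. If it equals $D$, then by \eqref{eq:close} blocks whose indices differ modulo $D$ are distinct. As there are at most $D$ blocks, the $j$-th block depends only on $j\bmod D$. Then $u$ is periodic, which is impossible. This proves the claim.

Since $C_g\subset E\cap Q$, every element of $E/(E\cap Q)$ has order at most $D-1$. In particular $E\subset\mathbb Q/\Z$, so the finitely generated subgroups of $E/(E\cap Q)$ are cyclic. Hence $h\le D-1=d-k$.

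Conversely, let $h=h(F)$ and $k=k(F)$ be finite, and let $g_n=|F\cap C_{p_n}|$. Choose $n_1<n_2<\cdots$ such that $g_n=p_n/k$ for $n\ge n_1$, and such that the numbers $M_0=1$ and $M_i=hg_{n_i}$ increase strictly, with $M_{i+1}\ge p_{n_i}$ for $i\geq1$. The shift $T$ of Example~\ref{ex:toeplitz} has $E(T)=F$, by Lemmas~\ref{lem:groups} and~\ref{lem:toeplitz}. Let $n_i\le n<n_{i+1}$. If $p_n\le M_{i+1}$, which holds when $n=n_i$, then \eqref{eq:toeplitz} gives
\[
b_x(p_n)\le M_i/g_{n_i}+p_n/g_n=h+k.
\]
Otherwise $M_{i+1}<p_n\le M_{i+2}$, and $g_n$ divides all three numbers. Then \eqref{eq:toeplitz}, with $i+1$ in place of $i$, gives $b_x(p_n)\le2k$. Lemma~\ref{lem:blocks} completes the proof.
\end{proof}

The next corollary shows that condition (b) of Theorem~\ref{thm:main} is optimal, and tells us how much of torsion-freeness is needed at a given rank.

\begin{corollary}\label{cor:rank}
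All admissible sequences with lengths $(q_n)$ and rank at most $d$ are quasi-recognizable if and only if every prime $r<d$ which divides some $q_n$ is persistent.
\end{corollary}

\begin{proof}
If the condition holds, then each prime dividing a length satisfies (a) or (b). If it fails for $r$, then the $r$-primary part of $Q$ is finite and non-trivial. So $F=rQ$ has $h(F)=1$ and $k(F)=r$, and Theorem~\ref{thm:continuous} applies.
\end{proof}

\begin{example}
In rank two we must have $h=k=1$, so the maximal equicontinuous factor is $\Z_{(q_n)}$, whatever the lengths. The sequence of \cite[Example~4.3]{BSTY} has rank three and lengths $2,5,5,\dotsc$, and it is not quasi-recognizable \cite[Example~13]{BMY}. This forces $k=2$ and $h=1$, so its maximal equicontinuous factor is $\Z_5$.
\end{example}

We also obtain an extension of the Cobham-type result \cite[Corollary~25]{BMY}.

\begin{corollary}
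Let $\bt$ and $\bt'$ be admissible of finite rank, and let $Q$ and $Q'$ be the groups defined by their lengths. If some infinite shift is a factor of both $X_\bt$ and $X_{\bt'}$, then $Q\cap Q'$ has finite index in $Q$ and in $Q'$.
\end{corollary}

\begin{proof}
Let $W$ be the common factor, and $w$ the image of a limit word of $\bt$. Once $p_n$ exceeds the radius of the factor map, $b_w(p_n)\le|\A_n|^3$. By Lemma~\ref{lem:blocks} and Theorem~\ref{thm:continuous}, $E(W)$ is commensurable with $Q$. In the same way it is commensurable with $Q'$.
\end{proof}

We close this section by showing that finite rank is exactly the condition on the alphabet sizes that forces rational eigenvalues.

\begin{theorem}\label{thm:irrational}
Let $(q_n)$ be any length sequence, and let $d_n\to\infty$. There is a primitive quasi-recognizable sequence with lengths $(q_n)$, with $|\A_n|\le d_n$ for all large $n$, whose shift has an irrational continuous eigenvalue.
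\end{theorem}

\begin{proof}
Put $D_i=2^{i+1}$ and $B_i=C_{D_i}$. For $\beta\in\T$, let $[\beta]_i$ be the element of $B_i$ with $\beta\in[\beta]_i+[0,1/D_i)$. Choose $n_0<n_1<\cdots$ so that, with $P_i=p_{n_i}$ and $L_i=P_{i+1}/P_i$, we have $L_i\ge D_{i+1}$, and $d_n\ge2D_i(D_{i+1}+1)$ for $n\ge n_i$. Define $\tau_i\colon B_{i+1}\to B_i^{L_i}$ by
\[
\tau_i(a)_j=[a+j/L_i]_i,\qquad0\le j<L_i.
\]
Two distinct letters with the same $[\,\cdot\,]_i$ have the form $a$ and $a+1/D_{i+1}$ with $a\in B_i$. Their images differ at any $j$ with $1\le jD_{i+1}/L_i<2$. So $\tau_i$ is injective on letters. The same is true of $\Theta_i=\iota\tau_0\cdots\tau_{i-1}$, where $\iota(a)=a^{P_0}$.

Take $x$ from Example~\ref{ex:toeplitz}, the $M_i$ being the distinct values of $p_n$. Then $b_x(p_n)\le2$ by \eqref{eq:toeplitz}. The compact sets $K_i=\Theta_i(B_i^\Z)\times Y_{P_i}(x)$ decrease, $K_i$ is $\sigma^{P_i}$-invariant, and its translates $\sigma^tK_i$, $0\le t<P_i$, are disjoint. Let $X$ be a minimal shift inside $\bigcap_i\bigcup_t\sigma^tK_i$. It factors onto $T$, so $Q\subset E(X)$. It meets every $K_i$, so it contains a point $u\in\bigcap K_i$.

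Let $n_i\le n<n_{i+1}$, and cut each word $\tau_i(a)$ into pieces of length $p_n/P_i$. Each of these $D_{i+1}$ words changes letter at most $D_i$ times. So there are at most $D_iD_{i+1}$ non-constant pieces, and at most $D_i$ distinct constant ones. Hence $b_u(p_n)\le2D_i(D_{i+1}+1)\le d_n$, and Lemma~\ref{lem:blocks} provides the directive sequence.

Let $\alpha=\sum_i1/P_i$. Modulo $1$ we have $P_i\alpha=1/L_i+\eta_i$, with $0<\eta_i\le2/(L_iL_{i+1})$. These elements of $\T$ are non-zero and tend to $0$, so $\alpha$ is irrational. For $y\in X$, define $t_i\in[0,P_i)$ by $y\in\sigma^{t_i}K_i$. Let $a_i$ be the letter for which $\Theta_i(a_i)$ occupies $[-t_i,P_i-t_i)$ in the first coordinate of $y$. The functions $f_i=a_i+t_i\alpha$ are continuous. Writing $t_{i+1}=t_i+jP_i$, we have $a_i=\tau_i(a_{i+1})_j$, and so
\[
\|f_{i+1}-f_i\|=\|(a_{i+1}+j/L_i-a_i)+j\eta_i\|\le1/D_i+2/L_{i+1}.
\]
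Thus $f_i$ converges uniformly to a continuous $f$. For $0\le t<P_i$ we have $f_i(\sigma^tu)=f_i(u)+t\alpha$. Hence $f\circ\sigma=f+\alpha$ on the forward orbit of $u$, and by density on $X$.
\end{proof}

\section{The column number and the height}\label{sec:column}

Let $\bt$ be admissible of finite rank $d$. Let $\pi\colon X\to Z$ be the maximal equicontinuous factor, and let $\pi_0\colon X\to Z_0=\varprojlim\Z/g_n\Z$ be the factor dual to $E\cap Q$. We normalise both so that $u$ is sent to $0$. Then $\pi_0=\rho\circ\pi$, where $\rho\colon Z\to Z_0$ is a homomorphism whose kernel has order $h$. If $\bt$ is quasi-recognizable, $\pi_0$ is the tiling factor map of \cite{BMY}.

\begin{definition}
The \emph{column number} $c$ is the least cardinality of a fibre of $\pi$. The \emph{na\"ive column number} $\bar c$ is the least cardinality of a fibre of $\pi_0$.
\end{definition}

For torsion-free sequences on bounded alphabets, these agree with the combinatorially defined numbers of the same names, by \cite[Corollaries~45 and~46]{BMY}. The following answers the question at the end of \cite[Section~6]{BMY}.

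\begin{theorem}\label{thm:column}
For every admissible sequence of finite rank $d$, we have $\bar c=hc\le d-k+1$.
\end{theorem}

We need two lemmas. The second is the usual genericity argument for a semicontinuous map.

\begin{lemma}\label{lem:fibres}
Let $X$ be a minimal shift, and let $\varphi\colon X\to\varprojlim\Z/P_i\Z$ be a factor map onto an infinite odometer, with $\varphi(u)=0$. If $b_u(P_i)\le D$ for infinitely many $i$, then $|\varphi^{-1}(z)|\le D$ for every $z\notin\Z$.
\end{lemma}

\begin{proof}
Let $z_i\in[0,P_i)$ represent $z$ modulo $P_i$. As $z\notin\Z$, both $z_i$ and $P_i-z_i$ tend to infinity. If $\varphi(x)=z$, then $\sigma^{-z_i}x\in Y_{P_i}(u)$, so $x_{[-z_i,P_i-z_i)}$ is a $P_i$-block of $u$. Any $D+1$ distinct points of the fibre would give $D+1$ distinct blocks for all large $i$.
\end{proof}

By \eqref{eq:key}, the fibres of $\pi_0$ over $Z_0\setminus\Z$ therefore have at most $d-k+1$ points.

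\begin{lemma}\label{lem:generic}
There is a residual set of $z\in Z$ with the following properties. The fibre $\pi^{-1}(z)$ has exactly $c$ points. Moreover, there are a clopen neighbourhood $U$ of $z$ and a clopen partition $V_1,\dots,V_c$ of $X$ such that every fibre over $U$ meets every $V_i$.
\end{lemma}

\begin{proof}
For each of the countably many clopen sets $V\subset X$, the set $\pi(V)$ is closed, so its boundary is nowhere dense. Let $z$ avoid all these boundaries. Given $s$ distinct points over $z$, choose a clopen partition $V_1,\dots,V_s$ of $X$ that separates them. Then $z$ is interior to each $\pi(V_i)$, so every fibre over some clopen neighbourhood $U$ of $z$ meets each $V_i$. The points of $Z$ with exactly $c$ preimages form a non-empty invariant set, which is therefore dense. Hence $s\le c$, and taking $s=c$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:column}]
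Each fibre of $\pi_0$ is a disjoint union of $h$ fibres of $\pi$, so $\bar c\ge hc$. The translates by $\ker\rho$ of the residual set in Lemma~\ref{lem:generic} have a common point $z$. The fibre of $\pi_0$ over $\rho(z)$ then has exactly $hc$ points. The upper bound was noted above.
\end{proof}

\section{Measurable eigenvalues and mixed spectrum}\label{sec:spectrum}

We begin with a standard fact on finite extensions. Let $\varphi\colon X\to Z'$ be a factor map onto an odometer with eigenvalue group $G$ and Haar measure $\lambda$, and suppose that almost every fibre is finite. Disintegrate an ergodic measure on $X$ as $\mu=\int\mu_z\,d\lambda(z)$. The function $x\mapsto\mu_{\varphi(x)}(\{x\})$ is invariant and positive almost everywhere, hence constant. So there is an integer $m$, the \emph{multiplicity of $\mu$ over $Z'$}, such that almost every $\mu_z$ is uniform on $m$ points.

\begin{lemma}\label{lem:mult}
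We have $[E_\mu:G]\le m$, with equality if and only if $\mu$ has discrete spectrum.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_s$ be complex eigenfunctions of modulus one whose eigenvalues are distinct modulo $G$. For $i\ne j$, the function $f_i\bar f_j$ is orthogonal to $\chi\circ\varphi$ for every character $\chi$ of $Z'$. So the $f_i$ are orthonormal in $L^2(\mu_z)$ for almost every $z$, and $s\le m$. Now take $s=[E_\mu:G]$. The closed span of all eigenfunctions consists of the sums $\sum_i(\psi_i\circ\varphi)f_i$ with $\psi_i\in L^2(\lambda)$. This is all of $L^2(\mu)$ exactly when the $f_i$ span almost every $L^2(\mu_z)$, that is, when $s=m$.
\end{proof}

Both of our remaining constructions perturb the periodic word $a(a+1)(a+2)\cdots$, as follows. Let $H\ge2$ and $g,J\ge1$. Let $(\tau_i)_{i\ge0}$ be a recognizable directive sequence on the alphabet $\Z/H\Z$, with lengths $L_i\ge J+H$, such that
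\begin{equation}\label{eq:template}
L_i\equiv1\pmod H,\qquad\sum_i1/L_i<\infty,\qquad\tau_i(a)_j=a+j\ \text{ for }J\le j<L_i.
\end{equation}
It is primitive; write $S^{(i)}$ for its shifts. Let $\iota(a)=a\#^{g-1}$, where $\#$ is a new letter. Put $\Theta_i=\iota\tau_0\cdots\tau_{i-1}$, which has length $P_i=gL_0\cdots L_{i-1}$. Let $X$ be the minimal shift $\bigcup_{0\le t<g}\sigma^t\iota(S^{(0)})$, and fix $u\in\bigcap_i\Theta_i(S^{(i)})$. Each point of $X$ is uniquely $\sigma^{t_i}\Theta_i(y)$ with $0\le t_i<P_i$ and $y\in S^{(i)}$. Put $a_i=y_0$. By compactness, $t_i$ and $a_i$ are continuous functions on $X$. In particular, $(t_i)$ is a factor map onto $\varprojlim\Z/P_i\Z$.

\begin{lemma}\label{lem:template}
The shift $X$ is uniquely ergodic, has discrete spectrum, and satisfies $E_\mu=\bigcup_iC_{HP_i}$.
\end{lemma}

\begin{proof}
Every letter has frequency $1/H+O(1/L_i)$ in every $\tau_i(a)$. So the frequencies of a fixed word in the $H$ words $\Theta_{i+1}(a)$ differ from each other by $o(1)$. Each point of $X$ is a concatenation of these words, so frequencies converge uniformly and $X$ is uniquely ergodic.

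Define $\phi_i=(ga_i+t_i)/(gH)\in\T$. Write $t_{i+1}=t_i+jP_i$. If $j\ge J$, then $a_i=a_{i+1}+j$. Since $P_i\equiv g\pmod{gH}$, it follows that $\phi_{i+1}=\phi_i$ outside a set of measure $J/L_i$. Also, $\phi_i\circ\sigma=\phi_i+1/(gH)$ outside a set of measure $1/P_i$. By the Borel--Cantelli lemma, $\phi_i$ converges almost everywhere to an eigenfunction with eigenvalue $1/(gH)$.

Let $G=\bigcup C_{P_i}$. As $H$ is coprime to each $L_i$, the element $1/(gH)$ has order $H$ modulo $G$, and together with $G$ it generates $\bigcup C_{HP_i}$. On the other hand $b_u(P_i)\le H$, so by Lemma~\ref{lem:fibres} the multiplicity over $\varprojlim\Z/P_i\Z$ is at most $H$. Lemma~\ref{lem:mult} gives the result.
\end{proof}

Suppose that $H$ has no persistent prime factor for a given length sequence. Then there are arbitrarily sparse indices $n_0<n_1<\cdots$ for which the numbers $L_i=p_{n_{i+1}}/p_{n_i}$ are all $1$ modulo $H$. Indeed, for large $N$ the numbers $p_n/p_N$, $n\ge N$, are units modulo $H$, and one residue occurs infinitely often. We call such indices \emph{adapted to $H$}.

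\begin{theorem}\label{thm:measurable}
Let $(q_n)$ be any length sequence, $d\ge2$, and $F$ a subgroup of $\T$. There are an admissible $\bt$ with lengths $(q_n)$ and rank at most $d$, and an ergodic measure $\mu$ on $X_\bt$ with $E_\mu=F$, if and only if
\[
h(F)+k(F)\le d+1\qquad\text{and}\qquad k(F)\le d-1.
\]
In that case $\bt$ can be chosen primitive, with $X_\bt$ uniquely ergodic and of discrete spectrum.
\end{theorem}

\begin{proof}
Suppose that $F=E_\mu$. As $E\subset F$, we have $k(F)\le k\le d-1$. Lemma~\ref{lem:mult}, applied to $\pi_0$, gives $h(F)\le[F:E\cap Q]\le d-k+1$. This proves necessity.

For the converse, write $H=h(F)$ and $k=k(F)$. If $H=1$, take the shift $T$ from the proof of Theorem~\ref{thm:continuous}. By Lemma~\ref{lem:toeplitz}, it is almost everywhere one-to-one over the odometer dual to $F$, so it has all the required properties.

Let $H\ge2$. By Lemma~\ref{lem:groups}, we can choose sparse indices $n_i$ adapted to $H$, with $|F\cap C_{p_{n_i}}|=p_{n_i}/k$. Put $g=p_{n_0}/k$, so that $p_{n_i}=kP_i$ and $F=\bigcup C_{HP_i}$. Let $w=0\,1\cdots(H-1)$. For $0\le a<H$, let $\tau_i(a)$ be the prefix of length $L_i$ of
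\[
a\,(a+1)\cdots(H-1)\;(w^k0)^{H-1}\;w^{k+a}\,0\;www\cdots.
\]
In this word each letter $b$ is followed by $b+1$, except at exactly $H$ occurrences of $00$, which we call \emph{repeats}. They lie in a prefix of some length $J$ that depends only on $H$ and $k$. Thus \eqref{eq:template} holds, and $\tau_i(a)$ begins and ends with $a$. It follows that every two-letter word of every $S^{(i)}$ is of the form $b(b+1)$ or $00$.

Consider the gaps between consecutive repeats in $\tau_i(y)$, for $y\in S^{(i+1)}$. Inside $\tau_i(a)$ the gaps equal $kH+1$, except for the last one, which equals $(k+a)H+1$. A repeat at a junction $\tau_i(0)\tau_i(0)$ is followed by a gap $(k+1)H+1$. All these gaps are at most $(k+H)H$. Taking the $L_i$ large, the last repeat inside each $\tau_i(a)$ is followed by a gap greater than $(k+H)H$, and so can be identified. The gap before it reveals $a$, and hence the position of the word $\tau_i(a)$. So $(\tau_i)$ is recognizable, and Lemma~\ref{lem:template} gives $E_\mu=F$.

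All gaps exceed $k$, so a word of length $k$ in $S^{(i)}$ has at most one repeat. It is determined by its first letter if it has none, and by the position of the repeat otherwise. Hence $b_u(p_{n_i})\le H+k-1\le d$, and Lemma~\ref{lem:blocks} provides $\bt$.
\end{proof}

We now come to the conjecture in \cite[Section~7]{BMY}. The key is the following divisibility property, which is a dynamical counterpart of Friedman's equal-weight argument for road colourings \cite{Friedman}.

\begin{proposition}\label{prop:divide}
Let $\bt$ be admissible of finite rank, and let $X_\bt$ be uniquely ergodic. Then the column number $c$ divides the multiplicity $m$ of the invariant measure $\mu$ over $Z$. In particular, if the spectrum is discrete, then $c$ divides $[E_\mu:E]$.
\end{proposition}

\begin{proof}
Take $z$, $U$ and $V_1,\dots,V_c$ as in Lemma~\ref{lem:generic}, and let $\pi^{-1}(z)=\{x_1,\dots,x_c\}$. The fibre over $z+t$ consists of the $c$ points $\sigma^tx_j$. If $z+t\in U$, this fibre meets every $V_i$, so it meets $V_1$ exactly once. Therefore, for each clopen $U'\subset U$ and each $t\in\Z$,
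\[
\sum_{j=1}^c\mathbf 1_{V_1\cap\pi^{-1}(U')}(\sigma^tx_j)=\mathbf 1_{U'}(z+t).
\]
Averaging over $t$ and using unique ergodicity, we get $c\,\mu(V_1\cap\pi^{-1}(U'))=\lambda(U')$. Hence $\mu_{z'}(V_1)=1/c$ for almost every $z'\in U$. But $\mu_{z'}$ is uniform on $m$ points, so $c\mid m$. The last claim follows from Lemma~\ref{lem:mult}.
\end{proof}

\begin{theorem}\label{thm:conjecture}
Let $(q_n)$ be any length sequence, and let $c\ge2$. The following are equivalent.
\begin{enumerate}
\item Every admissible sequence of finite rank, with lengths $(q_n)$, column number $c$ and a uniquely ergodic shift, has mixed spectrum.
\item $\gcd(c,q_n)>1$ for infinitely many $n$.
\end{enumerate}
If \textup{(2)} fails, there is a counterexample to \textup{(1)} which is primitive and quasi-recognizable, and has height $1$, rank at most $c$, and $|\A_n|\le2c$ for all $n$.
\end{theorem}

\begin{proof}
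If (2) holds, then a persistent prime $r$ divides $c$. If the spectrum were discrete, Proposition~\ref{prop:divide} would give an element of order $r$ in the finite group $E_\mu/E$. This contradicts Lemma~\ref{lem:groups}.

If (2) fails, choose sparse indices $n_i$ adapted to $H=c$, and put $g=p_{n_0}$, so that $P_i=p_{n_i}$. On $\Z/c\Z$ define
\[
\tau_i(a)=a\;\,a\;\,(a+2)\;(a+3)\cdots(a+L_i-1).
\]
Then \eqref{eq:template} holds with $J=2$. In a concatenation of these words, the differences of consecutive letters along each $\tau_i(a)$ are $0,2,1,\dots,1$, followed by an arbitrary difference at the junction. Since $1\ne0$ and $1\ne2$ modulo $c$, the pattern of differences $0,2,1$ occurs exactly at the start of each $\tau_i(a)$. So $(\tau_i)$ is recognizable. By Lemma~\ref{lem:template}, $X$ is uniquely ergodic with discrete spectrum.

We have $Q\subset E\subset E_\mu\subset\mathbb Q/\Z$. Let $\alpha\in E$. The word $\Theta_i(a)\Theta_i(a)$ occurs in $X$, so uniform continuity of an eigenfunction gives $\|P_i\alpha\|\to0$. As $\alpha$ is rational, $P_i\alpha=0$ for large $i$. Hence $E=Q$. Adding a constant to every letter other than $\#$ defines a free action of $\Z/c\Z$ on $X$ which preserves each $t_i$. So every fibre of $\pi$ has at least $c$ points, and by Lemma~\ref{lem:fibres} the column number is exactly $c$.

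It remains to count blocks and apply Lemma~\ref{lem:blocks}. We have $b_u(p_n)\le c+1$ for $n<n_0$, and $b_u(p_{n_i})\le c$. For $n_i<n<n_{i+1}$, cut each $\tau_i(a)$ into pieces of length $p_n/P_i$. The piece containing position $1$ is determined by $a$, and any other piece is determined by its first letter. So $b_u(p_n)\le2c$.
\end{proof}

\begin{example}
Let $q_n=3^{n+2}=2s_n+3$, and let
\[
\theta^{(n)}\colon\quad0\mapsto000(10)^{s_n},\qquad1\mapsto111(01)^{s_n}.
\]
This is a primitive torsion-free sequence on two letters. By the proof above, it has height $1$ and column number $2$, and its shift is uniquely ergodic with discrete spectrum. The eigenvalue $1/2$ is measurable but not continuous. So the conjecture fails as stated in \cite{BMY}. On the other hand, a uniquely ergodic shift of finite rank with even column number has mixed spectrum as soon as infinitely many lengths are even.
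\end{example}

\begin{remark}
Unique ergodicity cannot be dropped from Theorem~\ref{thm:conjecture}, for any $(q_n)$ and any $c\geq2$. We use a variant of the examples in \cite{FFT}. Take $n_0=0$, and let $L_i=p_{n_{i+1}}/p_{n_i}\ge5$ satisfy $\sum1/L_i<\infty$. On $\Z/c\Z$ put $\tau_i(a)=a\,(a+1)\,a^{L_i-2}$. This sequence is primitive, and it is recognizable because the words $a\,(a+1)\,a\,a$ occur only at the start of an image. Its continuous eigenvalues are rational by Theorem~\ref{thm:continuous}, so as above $E=Q$ and the column number is $c$. By the Borel--Cantelli lemma, for any ergodic $\mu$ the letters $a_i$ are eventually constant almost everywhere. Their limit is invariant, and so is almost everywhere equal to one letter. Almost every point is then determined by its image in $\Z_{(q_n)}$. Hence every ergodic measure has discrete spectrum.
\end{remark}

Two finer questions remain open. We have not determined which triples $(h,k,c)$ occur at a given rank; Theorems~\ref{thm:continuous} and~\ref{thm:column} give necessary conditions. Also, for lengths that are not torsion-free, Corollary~\ref{cor:rank} is exact in terms of the rank, but we do not know the exact condition when the size of every alphabet is prescribed.

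\end{document}
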